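\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Traces and new forms on $\Gamma_0(N)$]
{Traces, orthogonal complements and new forms on $\Gamma_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baruch and Purkait which describes
the new space on $\Gamma_0(N)$, for every $N$, by two eigenvalue equations
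at each prime $p$ dividing $N$. We show that each equation by itself
expresses orthogonality to one of the two copies of the cusp forms of level
$N/p$. The proof needs only multiplication of $2\times2$ matrices and the
invariance of the Petersson inner product. In particular it uses no
$p$-adic Hecke algebras and no Hecke eigenforms.
\end{abstract}
\maketitle

\section{Introduction}

Atkin and Lehner \cite{A-L} introduced the new space on $\Gamma_0(N)$ as the
orthogonal complement of the cusp forms arising from lower levels. Baruch
and Purkait \cite[Theorem 3]{B-P} proved that it is also cut out by
eigenvalue equations for explicit operators, two for each prime dividing
$N$. They obtain quadratic relations for these operators in a $p$-adic Hecke
algebra and transfer them to cusp forms through the adeles. That new forms
satisfy the equations is deduced from the main theorems of \cite{A-L}: the
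existence of a basis of primitive forms, the values of their $U_p$
eigenvalues, and the separation of old and new forms by Hecke eigenvalues.
The converse requires a self-adjointness computation for each of the two
kinds of operators. Karameris \cite{Karameris} extended the theorem to forms
with character by a similar method.

The closest earlier result is the trace criterion of Li
\cite[Theorem 4]{Li}, which for prime level goes back to Serre
\cite[\S3]{Serre}. It says that $f$ is new if and only if $f$ and its Fricke
transform have trace zero to level $N/p$ for every prime $p\mid N$. For
primes dividing the level exactly once, the criterion is taken up by Deo and
Medvedovsky \cite{D-M}. The proof of that case in
\cite[Theorem 3.14]{Johnston} again passes through eigenforms, and has to
exclude the eigenvalues $\pm(p+1)p^{k-1}$ of $T_p$ in weight $2k$. One can
assemble a proof of the Baruch--Purkait theorem from Li's criterion, by
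identifying their operators with traces and then comparing the Fricke
involution with the Atkin--Lehner involution at $p$.

In this paper we go directly from the definition of the new space to the
theorem. Of the route just described we keep only the identification with
traces, which we carry out for all exponents of $p$ with a single coset
invariant. We then use one inner product identity,
$\langle E_pf,h\rangle=\nu\langle f,h\rangle$, in which $E_p$ is the trace,
$\nu$ is the index and $h$ has level $N/p$. It gives one direction of the
theorem when $E_pf=0$, and the other on taking $h=E_pf$. Neither Li's
criterion nor any other theorem about new forms is assumed, and operators at
different primes never have to be compared.

The ingredients are classical, and what we offer is the short proof that
they yield. The identity above is the familiar adjointness of trace and
inclusion, and our coset invariant is the usual labelling of cosets by a
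projective line. The expression of the trace through $U_p$ and $W_p$ for
$p\,\|\,N$ is in \cite[\S3]{Serre}; see also \cite[Lemma 7]{A-L}. The coset
representatives for $p^2\mid N$, and the effect of $W_{p^n}$ on forms of
lower level, appear in \cite[\S5.2]{B-P}, and the normalizing property of
the Atkin--Lehner matrices is from \cite{A-L}. All of these facts are proved
below.

\section{The main results}\label{sec:main}

Fix a weight $2k$ and write $S(m)=S_{2k}(\Gamma_0(m))$ for the space of cusp
forms of level $m$. For $g=\smat abcd\in\GL_2(\Q)^+$ put
\[
(f|g)(z)=\det(g)^k(cz+d)^{-2k}f\left(\frac{az+b}{cz+d}\right).
\]
This is a right action, trivial on scalar matrices, on the union of the
spaces of cusp forms of weight $2k$ for all congruence subgroups. The
Petersson inner product, normalized by the volume of a fundamental domain,
is defined on this union. It is positive definite, and a change of variable
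gives
\begin{equation}\label{eq:inv}
\langle f|g,\,h|g\rangle=\langle f,h\rangle
\qquad\text{for } g\in\GL_2(\Q)^+
\end{equation}
(see \cite[Theorem 2.8.2]{Miyake}). We assume nothing else about modular
forms.

Let $V(l)f(z)=f(lz)$, so that $V(l)S(m)\subseteq S(lm)$. The old space
$S^{\mathrm{old}}(N)$ is the sum of the spaces $V(l)S(m)$ with $lm\mid N$
and $m\ne N$. Its orthogonal complement in $S(N)$ is the new space
$S^{\mathrm{new}}(N)$.

For a prime $p$ dividing $N$ we always write
\[
N=p^nM=pL,\qquad p\nmid M.
\]
Choose integers $\beta,\gamma$ with $p^n\beta-M\gamma=1$, and note that
$p\nmid M\gamma$. Put
\[
\tilde U_pf=\sum_{s=0}^{p-1}f\Big|\mat1s0p,\qquad
W_{p^n}f=f|W,\quad\text{where } W=\mat{p^n\beta}{1}{N\gamma}{p^n}.
\]
The operators of \cite{B-P} are as follows. If $n=1$, they are
$Q_p=\tilde U_pW_p$ and $Q_p'=W_p\tilde U_p$. If $n\ge2$, they are
\[
S_{p^n,n-1}f=f+\sum_{s\in(\Z/p\Z)^*}f|A_s,\qquad
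S'_{p^n,n-1}=W_{p^n}S_{p^n,n-1}W_{p^n}^{-1},
\]
where $A_s$ is any matrix in $\SL_2(\Z)$ with bottom row $(L,\ p-sM)$.

\begin{thm}[{\cite[Theorem 3]{B-P}}]\label{thm:main}
Let $N$ be any positive integer. A form $f\in S(N)$ lies in
$S^{\mathrm{new}}(N)$ if and only if
\begin{align*}
Q_pf&=-f=Q_p'f &&\text{whenever } p\,\|\,N,\\
S_{p^n,n-1}f&=0=S'_{p^n,n-1}f &&\text{whenever } p^n\,\|\,N
\text{ with } n\ge2.
\end{align*}
\end{thm}

The proof is in Sections~\ref{sec:cosets} and~\ref{sec:kernels}. Theorems 1
and 2$'$ of \cite{B-P} are special cases. Their Theorems 2 and 4 follow from
the next statement, which we prove in Section~\ref{sec:further}. Let $R_p$
send a series $\sum a_mq^m$, where $q=e^{2\pi iz}$, to
$\sum\chi_p(m)a_mq^m$. Here $\chi_p$ is the Legendre symbol modulo $p$ if
$p$ is odd, and $\chi_2$ is the nontrivial Dirichlet character modulo $4$.

\begin{thm}\label{thm:variants}
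Let $f\in S(N)$ and $p^n\,\|\,N$ with $n\ge2$.
\begin{enumerate}
\item The equation $S'_{p^n,n-1}f=0$ is equivalent to $R_p^2f=f$.
\item If $n=2$, the equations $S_{p^2,1}f=0$ and $S'_{p^2,1}f=0$ are
equivalent to $\tilde U_p^2W_{p^2}f=0$ and $W_{p^2}\tilde U_p^2f=0$
respectively.
\end{enumerate}
\end{thm}

\section{Cosets of $\Gamma_0(N)$ and the operators at $p$}\label{sec:cosets}

This section contains the matrix computations. To treat all exponents
together we put
\[
E_p=\begin{cases} I+Q_p&\text{if } n=1,\\
S_{p^n,n-1}&\text{if } n\ge2,\end{cases}
\qquad E_p'=W_{p^n}E_pW_{p^n}^{-1}.
\]
Thus $E_p'$ is $I+Q_p'$ in the first case and $S'_{p^n,n-1}$ in the second.

\begin{lem}\label{lem:trace}
For $f\in S(N)$ we have
$E_pf=\sum_{g\in\Gamma_0(N)\backslash\Gamma_0(L)}f|g$. In particular
$E_pf\in S(L)$.
\end{lem}

\begin{proof}
If $g\in\Gamma_0(L)$ has bottom row $(Lc,d)$, then $c$ and $d$ are coprime,
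and we call $d/c\in\F_p\cup\{\infty\}$ the \emph{slope} of $g$. If
$g'\in\Gamma_0(L)$ has bottom row $(Lc',d')$, the lower left entry of
$g'g^{-1}$ is $L(c'd-cd')$. Hence $\Gamma_0(N)g=\Gamma_0(N)g'$ exactly when
$g$ and $g'$ have the same slope. It therefore suffices to see that each
possible slope occurs once in $E_p$. The identity matrix has slope $\infty$.

If $n=1$, then $L=M$, and $Q_pf$ is the sum of the transforms of $f$ by
\[
\frac1p\,W\mat1s0p=\mat{\beta}{\beta s+1}{M\gamma}{M\gamma s+p}
\in\Gamma_0(L),\qquad 0\le s\le p-1.
\]
Their slopes $sM$ run through $\F_p$.

If $n\ge2$, the slopes $-sM$ of the matrices $A_s$ run through $\F_p^*$.
Slope $0$ is impossible, because $p\mid L$ and $d$ is prime to $L$.

Finally, right multiplication by an element of $\Gamma_0(L)$ permutes the
cosets, so $E_pf\in S(L)$.
\end{proof}

\begin{lem}\label{lem:W}
We have $W_{p^n}S(N)=S(N)$ and $W_{p^n}S(L)=V(p)S(L)$.
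\end{lem}

\begin{proof}
For $e\mid m$, say that a matrix has type $(e,m)$ if it has determinant $e$
and the form $\smat{ea}{b}{mc}{ed}$ with $a,b,c,d\in\Z$. A product of two
such matrices has all entries divisible by $e$ and lower left entry
divisible by $em$, so it lies in $e\,\Gamma_0(m)$. If $w$ has type $(e,m)$,
then so do $ew^{-1}$ and $wg$ for $g\in\Gamma_0(m)$. Hence
$wgw^{-1}\in\Gamma_0(m)$, which gives $S(m)|w\subseteq S(m)$. The same holds
for $ew^{-1}$, so $S(m)|w=S(m)$. Both assertions now follow from
\[
W=\mat{p^{n-1}\beta}{1}{L\gamma}{p^n}\mat p001,
\]
since $W$ has type $(p^n,N)$, the first factor has type $(p^{n-1},L)$, and
the second factor acts as $p^kV(p)$.
\end{proof}

\section{Kernels of the operators and the description of the new space}
\label{sec:kernels}

We now determine what each equation of Theorem~\ref{thm:main} says on its
own. Kernels and orthogonal complements are taken in $S(N)$.

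\begin{prop}\label{prop:ker}
For every prime $p\mid N$,
\[
\ker E_p=S(N/p)^\perp,\qquad \ker E_p'=\bigl(V(p)S(N/p)\bigr)^\perp.
\]
\end{prop}

\begin{proof}
Let $f\in S(N)$ and $h\in S(L)$. For $g\in\Gamma_0(L)$ we have $h|g=h$, so
$\langle f|g,h\rangle=\langle f,h\rangle$ by \eqref{eq:inv}. Summing over
the cosets in Lemma~\ref{lem:trace} gives
\[
\langle E_pf,h\rangle=\nu\,\langle f,h\rangle,\qquad
\nu=[\Gamma_0(L):\Gamma_0(N)].
\]
If $E_pf=0$, this shows that $f\perp S(L)$. If $f\perp S(L)$, we take
$h=E_pf$ and get $\langle E_pf,E_pf\rangle=0$, so $E_pf=0$. This proves the
first equality. By Lemma~\ref{lem:W} and \eqref{eq:inv}, $W_{p^n}$ is a
unitary operator on $S(N)$, and
\[
\ker E_p'=W_{p^n}(\ker E_p)=\bigl(W_{p^n}S(L)\bigr)^\perp
=\bigl(V(p)S(L)\bigr)^\perp.\qedhere
\]
\end{proof}

In the present notation Theorem~\ref{thm:main} reads as follows.

\begin{thms}
For every positive integer $N$,
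\[
S^{\mathrm{new}}(N)=\bigcap_{p\mid N}\bigl(\ker E_p\cap\ker E_p'\bigr).
\]
\end{thms}

\begin{proof}
Let $lm\mid N$ with $m\ne N$. If $l=1$, then $S(m)\subseteq S(N/p)$ for any
prime $p$ dividing $N/m$. If $l>1$, then
$V(l)S(m)=V(p)V(l/p)S(m)\subseteq V(p)S(N/p)$ for any prime $p$ dividing
$l$. Hence
\[
S^{\mathrm{old}}(N)=\sum_{p\mid N}\bigl(S(N/p)+V(p)S(N/p)\bigr).
\]
Take orthogonal complements and apply Proposition~\ref{prop:ker}.
\end{proof}

\section{Further descriptions of the new space}\label{sec:further}

The proof of Theorem~\ref{thm:main} is complete. For
Theorem~\ref{thm:variants} we need the action of $E_p'$ on Fourier
expansions, which can also be read off from slopes.

\begin{lem}\label{lem:fourier}
Let $n\ge2$ and $f=\sum a_mq^m\in S(N)$. Then
\[
E_p'f=p\sum_{p\mid m}a_mq^m=p^kV(p)\tilde U_pf,
\]
and $\tilde U_pf\in S(L)$.
\end{lem}

\begin{proof}
For $0\le t\le p-1$ the matrix
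\[
g_t=W\mat1{t/p}01W^{-1}
=\mat{1-tL\beta\gamma}{tp^{n-1}\beta^2}{-tLM\gamma^2}{1+tL\beta\gamma}
\]
lies in $\Gamma_0(L)$ and has slope $-1/(tM\gamma^2)$. These slopes run
through $\F_p^*\cup\{\infty\}$, so by the proof of Lemma~\ref{lem:trace} the
$g_t$ represent $\Gamma_0(N)\backslash\Gamma_0(L)$. Therefore
\[
E_p'f(z)=\sum_{t=0}^{p-1}(f|W^{-1}g_tW)(z)=\sum_{t=0}^{p-1}f(z+t/p),
\]
which gives both formulas. By Lemmas~\ref{lem:trace} and~\ref{lem:W} we have
$E_p'f\in V(p)S(L)$. Since $V(p)$ is injective, $\tilde U_pf\in S(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
Lemma~\ref{lem:fourier} says that $E_p'f=p(f-R_p^2f)$, which proves (1).

Now let $n=2$, so that $L=pM$. By Lemma~\ref{lem:trace} applied at level
$L$, the operator $E=I+\tilde U_pW_p$ maps $S(L)$ into $S(M)$ and is
multiplication by $p+1$ on $S(M)$. Thus $E^2=(p+1)E$, and $1$ is not an
eigenvalue of $E$. Since $W_p$ is bijective on $S(L)$, it follows that
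$\tilde U_p$ is injective on $S(L)$. By Lemma~\ref{lem:fourier} we then
have, on $S(N)$,
\[
\ker\tilde U_p^2=\ker\tilde U_p=\ker E_p'.
\]
Hence $W_{p^2}\tilde U_p^2f=0$ is equivalent to $E_p'f=0$. Likewise
$\tilde U_p^2W_{p^2}f=0$ is equivalent to $E_p'W_{p^2}f=0$, that is, to
$E_pf=0$.
\end{proof}

\end{document}
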